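\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{defn}{Definition}[section]
\newtheorem{lem}[defn]{Lemma}
\newtheorem{prop}[defn]{Proposition}
\newtheorem{thm}{Theorem}

\newcommand{\R}{\mathbb R}
\newcommand{\Sph}{\mathbb S}
\newcommand{\OO}{\mathcal O}
\newcommand{\abs}[1]{\left\vert#1\right\vert}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Rm}{Rm}
\DeclareMathOperator{\Scal}{Scal}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\vol}{vol}

\begin{document}

\title{Mass and topology of ALF four-manifolds.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the mass of an ALF four-manifold with nonnegative Ricci curvature is at least an explicit multiple of the degree of its circle bundle at infinity. No symmetry and no spin structure are assumed. The mass also limits collapsing and, for Ricci flat metrics, it bounds the $L^2$ norm of the curvature and the Euler characteristic.
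\end{abstract}

\maketitle

\section*{Introduction.}

Nonnegative scalar curvature forces the mass of an asymptotically Euclidean manifold to be nonnegative \cite{SY,Wit}, and inequalities of Penrose type improve on this by making geometric features of the manifold contribute to the mass. ALF four-manifolds have a feature with no Euclidean counterpart. Their end is a circle bundle over the exterior of a ball in $\R^3$, and this bundle has a degree $k$, which up to normalization is the NUT charge of physicists. The metric $g$ is asymptotic to a model $h=dx^2+\eta^2$ whose fibers have length $L=2\pi\ell$, and the mass is
\begin{equation}\label{mass}
m=\frac{1}{4\pi L}\lim_{R\to\infty}\int_{r=R}\big(\Div_h g-d\Tr_h g\big)(\partial_r)\,d\sigma_h,\qquad r=\abs{x}.
\end{equation}
The basic examples are the multi-Taub-NUT metrics, for which $m=\ell\abs{k}/2$. They suggest that each unit of degree costs a definite amount of mass.

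Such bounds are known in the presence of extra structure. Witten's method needs a spin structure with the right behaviour at infinity; see Gibbons and Perry \cite{GP}, and \cite{Dai,KO} for related positive mass theorems. For Ricci flat metrics with a bounded Killing field, one can apply the maximum principle to the Ernst potentials \cite{GH,Oz1}. Khuri and Wang \cite[Theorem 1.7]{KW} proved that $m\geq\ell\abs{k}/16$ when the scalar curvature is nonnegative and there is an isometric circle action, asymptotic to that of the model and free outside finitely many points. Alaee, Khuri and Kunduri \cite{AKK} obtained a comparison theorem for toric metrics. Without spin or symmetry, Minerbe \cite{Min} showed that nonnegative Ricci curvature implies the positivity of a variant of the mass. To our knowledge, no lower bound involving $k$ was available in that generality.

This paper is about the following question: does the mass control the topology of an ALF manifold when there is neither a spin structure nor a Killing field? Under a scalar curvature assumption alone, the mass is unbounded from below for every value of $k$ (see section 4). Under a Ricci curvature assumption, the answer is yes. The precise meaning of ``ALF'' is given in definition \ref{ALF}.

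\begin{thm}\label{degree}
Let $(M^4,g)$ be an ALF manifold with nonnegative Ricci curvature, whose end has degree $k$ and fibers of asymptotic length $2\pi\ell$. Then
$$
m\geq\frac{2}{3\sqrt5}\,\ell\abs{k}.
$$
\end{thm}

The linear dependence on $\abs{k}$ is optimal. The constant $2/(3\sqrt5)=0.298\ldots$ exceeds the constant $1/16$ obtained with a circle action in \cite{KW}. We expect the best constant to be $1/2$, with the multi-Taub-NUT metrics as equality cases, but we do not prove this.

The next two results concern the interior of the manifold.

\begin{thm}\label{volume}
There is a universal constant $c>0$ such that, on any ALF four-manifold with nonnegative Ricci curvature, every ball satisfies
$$
\vol B(p,s)\geq c\,\frac{L\,s^4}{s+L+m}.
$$
\end{thm}

\begin{thm}\label{energy}
There is a universal function $F$ such that every Ricci flat ALF four-manifold satisfies
$$
32\pi^2\chi(M)=\int_M\abs{\Rm}^2\leq F(m/L).
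$$
\end{thm}

The dependence on $m$ in theorem \ref{volume} is optimal. The function $F$ is not explicit, because we use the curvature estimate of Cheeger and Naber \cite{CN}. For the relation between the energy of Ricci flat four-manifolds and their second Betti number, see \cite{Oz2}.

The proofs use a harmonic map $u:M\to\R^3$ asymptotic to the projection onto the base. The use of the Bochner formula for $du$ to compute an ALF mass is due to Minerbe \cite{Min}; for harmonic coordinates in the asymptotically Euclidean case, see \cite{Bar,BKKS}. In our normalization, the Hessian energy of $u$ is at most $6\pi Lm$. The new step is to find the degree inside this energy. Where $u$ is a submersion, its fibers have a unit cotangent form $\nu$, and the flux of $\nu\wedge d\nu$ at infinity is $\pm kL^2$. This three-form is singular on the critical set of $u$, about which nothing is known. We multiply it by the smallest eigenvalue of the Gram matrix of $du$. The differential of the product turns out to be bounded \emph{pointwise} by $\abs{\nabla^2u}^2$, however degenerate $u$ is, and Stokes' formula gives theorem \ref{degree}.

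Section 1 describes the metrics. Section 2 constructs $u$ and expresses the mass as an energy. The three theorems are proved in section 3, and section 4 contains examples. We write $\Delta=\Div\nabla$. Indices $i,j,l$ run from $1$ to $3$, and repeated indices are summed, except in paragraph 3.1.

\section{ALF ends and their mass.}

Let $\pi$ be a principal circle bundle over the complement of a ball in $\R^3$, and let $T$ generate the circle action with period $L$. Let $\eta$ be an invariant one-form with $\eta(T)=1$. Then $d\eta=\pi^*\omega$ for a closed two-form $\omega$, and the degree $k$ is given by
$$
\int_{\abs{x}=R}\omega=kL.
$$
We assume $\omega=\OO(r^{-2})$ and $\partial\omega=\OO(r^{-3})$, and we set $h=dx^2+\eta^2$.

Let $(X_1,X_2,X_3,T)$ be the frame dual to $(dx_1,dx_2,dx_3,\eta)$. The connection coefficients of $h$ in this frame are components of $\pm\omega/2$ (see \cite[section 1]{Min}), hence are $\OO(r^{-2})$. The curvature of $h$ is $\OO(r^{-3})$ and its scalar curvature is $\OO(r^{-4})$. On functions pulled back from the base, $\Delta_h$ is the Euclidean Laplacian. If $\bar f$ denotes the average of a function $f$ over the fibers, then $\overline{X_if}=\partial_i\bar f$ and $\overline{Tf}=0$.

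\begin{defn}\label{ALF}
A complete connected orientable manifold $(M^4,g)$ is ALF if its scalar curvature is integrable and the complement of a compact set is the total space of a bundle as above, on which $\gamma:=g-h$ satisfies
$$
(\nabla^h)^a\gamma=\OO(r^{-q-a}),\qquad a=0,1,2,
$$
for some $q>1/2$.
\end{defn}

These decay conditions are those of \cite{KW}. Decreasing $q$, we assume $q<1$. We orient $M$ so that $dx_1\wedge dx_2\wedge dx_3\wedge\eta$ is positive. The divergence of the one-form in (\ref{mass}) differs from $\Scal_g$ by $\OO(r^{-2-2q})$. This is integrable, so the limit exists.

It will be convenient to smooth out the boundary integral. Fix a smooth radial function $\varphi:\R^3\to[0,1]$, equal to $1$ for $\abs{x}\leq1$ and to $0$ for $\abs{x}\geq2$. For any function $\psi$ on $\R^3$ which is constant on the unit ball, we put $\psi_R(x)=\psi(x/R)$. For large $R$, we also view $\psi_R$ as a function on $M$, constant on the compact part. Write $\gamma_{ij}=\gamma(X_i,X_j)$ and $\gamma_{00}=\gamma(T,T)$. Then
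$$
4\pi m=\lim_{R\to\infty}\int_{\abs{x}=R}\big(\partial_j\bar\gamma_{ij}-\partial_i\bar\gamma_{jj}-\partial_i\bar\gamma_{00}\big)\frac{x_i}{R}\,d\sigma .
$$
Averaging over the radius and integrating by parts, we obtain
\begin{equation}\label{smoothmass}
4\pi m=\lim_{R\to\infty}\int_{\R^3}\Big(\bar\gamma_{ij}\,\partial_{ij}\varphi_R-(\bar\gamma_{jj}+\bar\gamma_{00})\,\Delta\varphi_R\Big)\,dx .
\end{equation}
Finally, $A_R$ denotes the region $R\leq r\leq2R$ of $M$. Its volume is $\OO(R^3)$.

\section{Harmonic coordinates.}

In this section, $(M,g)$ is ALF with $\Ric\geq0$. Constants may depend on $(M,g)$.

\subsection{Construction.}

For a map $u=(u_1,u_2,u_3):M\to\R^3$, we set
$$
G_{ij}=\langle du_i,du_j\rangle,\qquad H^i=\nabla^2u_i,\qquad\abs{H}^2=\sum_i\abs{H^i}^2 .
$$
The following lemma is a version, for our decay rate, of the construction of harmonic one-forms in \cite{Min}.

\begin{lem}\label{harm}
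There is a harmonic map $u:M\to\R^3$ such that $v_i:=u_i-x_i$ satisfies $dv_i=\OO(r^{-q})$ on the end. Moreover,
$$
\int_{A_R}\abs{H}^2=\OO(R^{1-2q})\qquad\text{and}\qquad G\leq I\ \text{ on }M.
$$
\end{lem}

\begin{proof}
Extend $x_i$ smoothly to $M$. Then $\nabla^2x_i=\OO(r^{-1-q})$, and so $f_i:=\Delta x_i=\OO(r^{-1-q})$.

The volume of $B(y,s)$ is comparable to $\min(s^3,s^4)$, uniformly in $y$. By the estimate of Li and Yau \cite{LY}, $M$ has a positive Green function, and
$$
\mathcal G(y,z)\leq C\int_{d}^\infty\frac{s\,ds}{\vol B(y,s)}\leq C(d^{-1}+d^{-2}),\qquad d=d(y,z).
$$
The gradient estimate of Cheng and Yau \cite{CY} gives
$$
\abs{\nabla_y\mathcal G}\leq C\,\mathcal G/d\leq C(d^{-2}+d^{-3}).
$$
Therefore, for a fixed point $o$, the integral
$$
v_i(y)=\int_M\big(\mathcal G(y,z)-\mathcal G(o,z)\big)f_i(z)\,dz
$$
converges, and it solves $\Delta v_i=-f_i$. To estimate its gradient at a point where $r(y)=R$ is large, we split $M$ into three parts: $\{r\leq R/2\}$, the ball $B(y,R/2)$, and the rest. Each part contributes $\OO(R^{-q})$. We put $u_i=x_i+v_i$.

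Since $\Ric\geq0$, the integrated Bochner formula yields, for any compactly supported $\zeta$ and each $i$,
$$
\int\zeta^2\abs{\nabla^2v_i}^2\leq C\int\Big(\zeta^2(\Delta v_i)^2+\abs{d\zeta}^2\abs{dv_i}^2\Big).
$$
A cutoff function adapted to $A_R$ gives the bound on $H$.

For a unit vector $a\in\R^3$, the function $\abs{d(a\cdot u)}^2$ is subharmonic and tends to $1$ at infinity. It is therefore at most $1$, which means that $G\leq I$.
\end{proof}

\subsection{The mass as an energy.}

Minerbe \cite{Min} relates the Bochner integral of $du$ to a boundary term, his Gauss-Bonnet mass, which is not (\ref{mass}). We need to know that the two are proportional here. This is why we use the whole matrix $G$, and not only its trace.

\begin{prop}\label{identity}
We have
$$
\int_M\Big(\abs{H}^2+\Ric(\nabla u_i,\nabla u_i)\Big)=6\pi Lm .
$$
In particular, $\int_M\abs{H}^2\leq6\pi Lm$.
\end{prop}

\begin{proof}
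The Bochner formula reads $\frac12\Delta G_{ij}=S_{ij}$, where
$$
S_{ij}=\langle H^i,H^j\rangle+\Ric(\nabla u_i,\nabla u_j).
$$
These functions are integrable, by lemma \ref{harm} and because $0\leq\Ric\leq\Scal\cdot g$. Put $E=\int_MS_{ii}$. On the end,
$$
G_{ij}-\delta_{ij}=X_iv_j+X_jv_i-\gamma_{ij}+\OO(r^{-2q}),
$$
so we introduce $\kappa_{ij}=\partial_i\bar v_j+\partial_j\bar v_i-\bar\gamma_{ij}$.

Let $\psi$ be a smooth function on $\R^3$, constant on the unit ball, with $\partial^a\psi=\OO(r^{-3-a})$ for $a\leq2$. Two integrations by parts give
$$
\int_M\psi_RS_{ij}=\frac12\int_M(G_{ij}-\delta_{ij})\,\Delta_g\psi_R .
$$
In the right-hand side, replace $G_{ij}-\delta_{ij}$ by its linear part, and replace the Laplacian and the measure by those of $h$. The error is at most a constant times
$$
\int r^{-2q}\big(\abs{\partial^2\psi_R}+r^{-1}\abs{\partial\psi_R}\big)\,dx=\OO(R^{1-2q}).
$$
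By dominated convergence in the left-hand side,
\begin{equation}\label{test}
\lim_{R\to\infty}\frac L2\int_{\R^3}\kappa_{ij}\,\Delta\psi_R\,dx=\psi(0)\int_MS_{ij}.
\end{equation}

We apply this twice. The choice $\psi=\varphi$ shows that $\int\kappa_{ii}\Delta\varphi_R$ tends to $2E/L$. Next, let $U$ be a smooth radial solution of $\Delta U=\varphi$, and take
$$
\psi^{ij}=\partial_{ij}U-\tfrac13\delta_{ij}\varphi .
$$
On the unit ball, $U$ is $\abs{x}^2/6$ plus a constant, so $\psi^{ij}$ vanishes there. For $\abs{x}\geq2$, $U$ is a multiple of $1/\abs{x}$ plus a constant, so $\psi^{ij}$ has the required decay. Moreover $\Delta\psi^{ij}_R=\partial_{ij}\varphi_R-\frac13\delta_{ij}\Delta\varphi_R$. Summing (\ref{test}) over $i$ and $j$, we find
\begin{equation}\label{isotropy}
\lim_{R\to\infty}\int\kappa_{ij}\,\partial_{ij}\varphi_R\,dx=\frac13\lim_{R\to\infty}\int\kappa_{ii}\,\Delta\varphi_R\,dx=\frac{2E}{3L}.
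\end{equation}

Since $u$ is harmonic, we also have $\int_M\langle du_i,d(\partial_i\varphi_R)\rangle=0$. We expand the inverse metric and the volume form to first order. The term of order zero is $L\int\Delta\varphi_R\,dx=0$ and the quadratic terms are $\OO(R^{1-2q})$, so
$$
\int\Big((\partial_j\bar v_i-\bar\gamma_{ij})\,\partial_{ij}\varphi_R+\tfrac12(\bar\gamma_{jj}+\bar\gamma_{00})\,\Delta\varphi_R\Big)\,dx=o(1).
$$
Use this relation to eliminate $\bar\gamma_{jj}+\bar\gamma_{00}$ from (\ref{smoothmass}):
$$
4\pi m=\lim_{R\to\infty}\int(2\partial_j\bar v_i-\bar\gamma_{ij})\,\partial_{ij}\varphi_R\,dx=\lim_{R\to\infty}\int\kappa_{ij}\,\partial_{ij}\varphi_R\,dx .
$$
Together with (\ref{isotropy}), this gives $E=6\pi Lm$.
\end{proof}

\section{From the mass to the topology.}

\subsection{A pointwise inequality.}

Let $u$ be a harmonic map from an oriented Riemannian four-manifold to $\R^3$. The smallest eigenvalue of $G$ is
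$$
\lambda=\min_{\abs{a}=1}\abs{d(a\cdot u)}^2 .
$$
It is a locally Lipschitz function. On the open set $\{\lambda>0\}$, there is a unique unit one-form $\nu$ which is orthogonal to $du_1$, $du_2$, $du_3$ and makes $du_1\wedge du_2\wedge du_3\wedge\nu$ positive. It is smooth.

\begin{lem}\label{pointwise}
At a point where $\lambda$ is positive and differentiable, we have for every $t\in[0,\lambda]$
$$
\abs{d\lambda\wedge\nu\wedge d\nu+t\,d\nu\wedge d\nu}\leq\frac{\sqrt5}{2}\abs{H}^2 .
$$
\end{lem}

\begin{proof}
Composing $u$ with a rotation of $\R^3$ changes none of $\lambda$, $\nu$ and $\abs{H}$. So we may assume that, at the given point, $du_i=s_ie^i$ with $s_1,s_2\geq s_3=\sqrt\lambda$, where $(e^1,e^2,e^3,e^0=\nu)$ is a positive orthonormal coframe. Let $(e_a)_{0\leq a\leq3}$ be the dual frame, and put $H^i_{ab}=H^i(e_a,e_b)$.

The function $\abs{du_3}^2-\lambda$ is nonnegative and vanishes at the point, so its differential vanishes there. Hence
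$$
d\lambda(e_l)=2s_3H^3_{3l}.
$$
Differentiating $\langle\nu,du_i\rangle=0$ and $\abs{\nu}=1$, we get
$$
(\nabla_{e_a}\nu)(e_i)=-H^i_{a0}/s_i,\qquad(\nabla_{e_a}\nu)(e_0)=0 .
$$
From now on, $(i,j,l)$ is the cyclic permutation of $(1,2,3)$ determined by $l$. We have
$$
d\nu=\sum_l\Big(\tau_l\,e^i\wedge e^j+\frac{H^l_{00}}{s_l}\,e^l\wedge\nu\Big),\qquad
\tau_l=\frac{H^i_{j0}}{s_i}-\frac{H^j_{i0}}{s_j}.
$$
The four-form to be estimated is therefore the volume form multiplied by
\begin{equation}\label{density}
2\sum_l(s_3\tau_l)\big(H^3_{3l}+\theta_lH^l_{00}\big),\qquad\theta_l=\frac{t}{s_3s_l}\in[0,1].
\end{equation}

Define nonnegative numbers $P_l$ and $Q_l$ by
\begin{gather*}
P_l^2=2(H^i_{j0})^2+2(H^j_{i0})^2\quad(l=1,2,3),\\
Q_l^2=\sum_a(H^l_{aa})^2+2(H^3_{3l})^2\quad(l=1,2),\qquad Q_3^2=\sum_a(H^3_{aa})^2 .
\end{gather*}
They involve disjoint sets of entries of the symmetric matrices $H^1,H^2,H^3$, so
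$$
\sum_l(P_l^2+Q_l^2)\leq\abs{H}^2 .
$$
Since $s_3$ is the smallest of the $s_i$, we have $\abs{s_3\tau_l}\leq\abs{H^i_{j0}}+\abs{H^j_{i0}}\leq P_l$.

For the other factor, we use that each $H^l$ is trace-free. In dimension four, this implies $(H^l_{00})^2\leq\frac34\sum_a(H^l_{aa})^2$. For $l=1,2$, the Cauchy-Schwarz inequality then gives
$$
\abs{H^3_{3l}+\theta_lH^l_{00}}\leq\Big(\frac12+\frac34\Big)^{1/2}Q_l=\frac{\sqrt5}{2}\,Q_l .
$$
For $l=3$, the projection of $(1,\theta_3,0,0)$ onto the vectors with zero sum has squared norm $(3\theta_3^2-2\theta_3+3)/4\leq1$. Hence $\abs{H^3_{33}+\theta_3H^3_{00}}\leq Q_3$.

The absolute value of (\ref{density}) is thus at most
$$
\sqrt5\sum_lP_lQ_l\leq\frac{\sqrt5}{2}\abs{H}^2 .\qedhere
$$
\end{proof}

\subsection{The degree.}

\begin{proof}[Proof of theorem \ref{degree}]
Let $u$ be given by lemma \ref{harm}. For $0<\epsilon<1$, consider the three-form
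$$
\Theta=\max(\lambda-\epsilon,0)\;\nu\wedge d\nu ,
$$
extended by zero to the set where $\lambda=0$. It is locally Lipschitz on all of $M$. Its differential vanishes almost everywhere on $\{\lambda\leq\epsilon\}$. On $\{\lambda>\epsilon\}$, lemma \ref{pointwise} applies almost everywhere, with $t=\lambda-\epsilon$. Stokes' formula and proposition \ref{identity} give
\begin{equation}\label{stokes}
\abs{\int_Md\varphi_R\wedge\Theta}=\abs{\int_M\varphi_R\,d\Theta}\leq\frac{\sqrt5}{2}\int_M\abs{H}^2\leq3\sqrt5\,\pi Lm .
\end{equation}

It remains to compute the limit of the left-hand side. On the end, lemma \ref{harm} shows that $\lambda=1+\OO(r^{-q})$ and $\nu=\eta+\beta$, with $\beta=\OO(r^{-q})$. For large $r$ we have $\abs{\nabla\nu}\leq C\abs{H}$, and $d\eta=\OO(r^{-2})$. Therefore
$$
\int_{A_R}\big(\abs{d\nu}^2+\abs{d\beta}^2\big)=\OO(R^{1-2q}).
$$
Since $d\varphi_R$ is $\OO(R^{-1})$ and is supported in $A_R$, the Cauchy-Schwarz inequality yields
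$$
\int_M\abs{d\varphi_R}\,\big(\abs{\lambda-1}\abs{d\nu}+\abs{\beta}\abs{d\beta}\big)=\OO(R^{1-2q}).
$$
We also have $\int\abs{d\varphi_R}\abs{\beta}\abs{d\eta}=\OO(R^{-q})$. Now write
$$
\nu\wedge d\nu=\eta\wedge d\eta-d(\eta\wedge\beta)+2\beta\wedge d\eta+\beta\wedge d\beta .
$$
The exact term integrates to zero against $d\varphi_R$, so
$$
\int_Md\varphi_R\wedge\Theta=(1-\epsilon)\int_Md\varphi_R\wedge\eta\wedge d\eta+o(1).
$$
The integral of $\eta\wedge d\eta$ over each hypersurface $\{r=\mathrm{const}\}$ is $\pm L\cdot kL$, with a fixed sign. Letting $R\to\infty$ and then $\epsilon\to0$ in (\ref{stokes}), we obtain
$$
\abs{k}L^2\leq3\sqrt5\,\pi Lm .
$$
Since $L=2\pi\ell$, this is the desired inequality.
\end{proof}

\subsection{The volume of balls.}

In this paragraph and the next, $C$ denotes universal constants, unless a dependence is indicated. We need the following facts on a sequence $(M_n,p_n)$ of complete four-manifolds with $\Ric\geq0$, converging to $(X,p)$ in the pointed Gromov-Hausdorff topology.

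\begin{itemize}
\item[(a)] Let $u_n:B(p_n,10s)\to\R^3$ be uniformly Lipschitz harmonic maps vanishing at $p_n$. Assume that the averages of $\abs{G-I}$ and $\abs{H}^2$ tend to zero. Then $B(p,s)$ is isometric to a ball in a product $\R^3\times Y$, and a subsequence of $(u_n)$ converges to the projection onto $\R^3$ (\cite{CC1}; see also \cite[section 1.1]{CN}).
\item[(b)] If $\vol B(p_n,1)\to0$, then $X$ has Hausdorff dimension at most $3$ \cite{CC2}.
\item[(c)] If the $M_n$ are Ricci flat and $\vol B(p_n,1)$ is bounded away from zero, then any tangent cone of $X$ which splits off $\R^3$ is $\R^4$ \cite{CC2}. The convergence is smooth near a point with such a tangent cone \cite{And,CC2}.
\end{itemize}

We also use the Bishop-Gromov inequality, and Buser's scale-invariant Poincar\'e inequality on balls \cite{Bus}.

By scaling, we assume $L=1$. We fix $\Lambda\geq1+m$ and a point $p$, and we translate $u$ so that $u(p)=0$. Let $B_R=B(p,R)$ and $V(R)=R^{-3}\vol B_R$.

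\begin{prop}\label{cubic}
There is a universal constant $C_0\geq1$ such that, for all $R\geq C_0\Lambda$,
$$
\frac1{100}\leq V(R)\leq100\qquad\text{and}\qquad\frac{1}{\vol B_R}\int_{B_R}\abs{G-I}\leq\frac12 .
$$
\end{prop}

\begin{proof}
We know that $V(R)\to4\pi/3$ as $R\to\infty$. Let $R_1\geq C_0\Lambda$ be such that $1/100\leq V\leq100$ on $[R_1,\infty)$. We show that, if $C_0$ is large enough, these inequalities are strict on $[R_1,\infty)$ and the bound on $G$ holds there. By continuity of $V$, this proves the proposition.

The first step is to estimate $G$. For $R\geq R_1$, proposition \ref{identity} gives
\begin{equation}\label{hess}
\frac{R^2}{\vol B_R}\int_{B_R}\abs{H}^2\leq C\,\frac{\Lambda}{R}.
\end{equation}
Let $G_R$ be the average of $G$ on $B_R$. Since $\abs{\nabla G}\leq C\abs{H}$, the Poincar\'e inequality bounds the average of $\abs{G-G_R}$ on $B_R$ by $C(\Lambda/R)^{1/2}$. By volume doubling, $\abs{G_R-G_{2R}}$ obeys the same bound. As $G_R\to I$ when $R\to\infty$, a summation over dyadic scales yields
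\begin{equation}\label{gram}
\frac{1}{\vol B_R}\int_{B_R}\abs{G-I}\leq C\Big(\frac{\Lambda}{R}\Big)^{1/2},\qquad R\geq R_1 .
\end{equation}
This is at most $1/2$ when $C_0$ is large.

The second step is to prove that, when $C_0$ is large,
\begin{equation}\label{proper}
\abs{u(y)}\geq\tfrac12d(p,y)\qquad\text{whenever }d(p,y)\geq R_1 .
\end{equation}
If no $C_0$ works, we obtain a sequence of counterexamples in which $R_n=d(p_n,y_n)$ satisfies $R_n/\Lambda_n\to\infty$. Divide the distances and the maps by $R_n$, and pass to a limit $X$. By (\ref{hess}), (\ref{gram}) and (a), the ball of radius $2$ in $X$ is a ball in $\R^3\times Y$, and the maps converge to the projection. The rescaled unit balls have volume at most $100/R_n$, which tends to zero. By (b), the factor $Y$ contains no nontrivial segment issuing from the base point. So the projection is an isometry on the ball, and $\abs{u(y_n)}/R_n\to1$. This is a contradiction.

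The last step compares the volume at different scales. Set
$$
J(R)=R^{-3}\int_M\varphi(u/R).
$$
The map $u$ is $1$-Lipschitz, since $G\leq I$. With (\ref{proper}), we see that $\varphi(u/R)$ equals $1$ on $B_R$ and vanishes outside $B_{4R}$. Hence
\begin{equation}\label{JV}
V(R)\leq J(R)\leq256\,V(R),\qquad R\geq R_1 .
\end{equation}
The asymptotics of $u$ and $g$ show that $J(R)$ tends to $\int_{\R^3}\varphi$, which lies between $4\pi/3$ and $32\pi/3$.

The function $\varphi(y)-\frac18\varphi(y/2)$ is radial, is supported in $\abs{y}\leq4$, and has integral zero. It is therefore the Laplacian of a smooth function $\Psi$ supported in $\abs{y}\leq4$. By (\ref{proper}), $\Psi(u/R)$ vanishes outside $B_{8R}$. Since $u$ is harmonic,
$$
0=R^2\int_M\Delta\big(\Psi(u/R)\big)=\int_MG_{ij}\,(\partial_{ij}\Psi)(u/R).
$$
It follows that
$$
J(R)-J(2R)=R^{-3}\int_M(\delta_{ij}-G_{ij})\,(\partial_{ij}\Psi)(u/R).
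$$
By (\ref{gram}) and the upper bound on $V(8R)$, this is at most $C(\Lambda/R)^{1/2}$ in absolute value. Summing over dyadic scales, we find that $J(R)$ differs from its limit by at most $CC_0^{-1/2}$. For large $C_0$, we get $3\leq J\leq35$ on $[R_1,\infty)$. Then (\ref{JV}) gives $3/256\leq V\leq35$, and the inequalities are strict as claimed.
\end{proof}

\begin{proof}[Proof of theorem \ref{volume}]
Take $L=1$ and $R_0=C_0(1+m)$. For $s\geq R_0$, proposition \ref{cubic} gives $\vol B(p,s)\geq s^3/100$. For $s\leq R_0$, the Bishop-Gromov inequality then gives $\vol B(p,s)\geq s^4/(100R_0)$. The theorem follows, with $c=1/(100C_0)$.
\end{proof}

\subsection{The Ricci flat case.}

We use the following theorem of Cheeger and Naber \cite{CN}: in a four-manifold with $\abs{\Ric}\leq3$, a unit ball of volume at least $w>0$ satisfies $\int\abs{\Rm}^2\leq C(w)$.

\begin{proof}[Proof of theorem \ref{energy}]
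Start with $L=1$ and $\Lambda=1+m$. Divide the distances and the map $u$ by $C_0\Lambda$. This changes neither $G$ nor $\int\abs{\Rm}^2$. By propositions \ref{identity} and \ref{cubic}, the rescaled manifold has the following properties:
\begin{itemize}
\item every unit ball has volume at least $w:=1/(100C_0\Lambda)$;
\item the average of $\abs{G-I}$ is at most $1/2$ on every ball of radius $30$;
\item $G\leq I$ and $\int_M\abs{H}^2\leq6\pi$.
\end{itemize}

We claim that there is $\epsilon=\epsilon(w)>0$ such that
\begin{equation}\label{good}
\int_{B(p,30)}\abs{H}^2\leq\epsilon\quad\Longrightarrow\quad\abs{\Rm}\leq1\ \text{ and }\ G\geq I/4\ \text{ on }B(p,2).
\end{equation}
Consider a sequence of such balls for which $\int\abs{H}^2\to0$. By the Poincar\'e inequality, after passing to a subsequence, $G$ converges in the mean to a constant matrix $G_\infty\geq I/2$. We may apply (a) to $G_\infty^{-1/2}(u-u(p))$, with $s=3$. By (c), the convergence is smooth on compact subsets of the limit ball of radius $3$. The harmonic maps then converge smoothly to a map with zero Hessian and Gram matrix $G_\infty$. A four-manifold with three independent parallel one-forms is flat. So the conclusion of (\ref{good}) holds for large $n$, which proves the claim.

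Call $p$ good if the hypothesis of (\ref{good}) holds. On a Ricci flat manifold, the Hessian of a harmonic function solves the Lichnerowicz equation, so $\abs{\nabla^*\nabla H}\leq C\abs{\Rm}\abs{H}$. At a good point, an integration by parts with a cutoff function gives
$$
\int_{B(p,1)}\abs{\nabla H}^2\leq C\int_{B(p,2)}\abs{H}^2 .
$$
By the Ricci identity, $\abs{\Rm(\cdot,\cdot,\cdot,\nabla u_i)}\leq C\abs{\nabla H}$. The three gradients are uniformly independent on $B(p,2)$, and $\Rm$ is antisymmetric in its last two arguments, so $\abs{\Rm}\leq C\abs{\nabla H}$ there. Thus, when $p$ is good,
$$
\int_{B(p,1)}\abs{\Rm}^2\leq C\int_{B(p,2)}\abs{H}^2 .
$$

Cover $M$ by the unit balls centered at the points of a maximal $1$-separated set. The concentric balls of radius $30$ have universally bounded overlap. The good centers therefore contribute at most $C$ to $\int\abs{\Rm}^2$. There are at most $C/\epsilon$ other centers, and each contributes at most $C(w)$ by the theorem of Cheeger and Naber. The total is bounded in terms of $\Lambda$ only.

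Finally, the hypersurface $\{r=R\}$ has area $\OO(R^2)$ and second fundamental form $\OO(R^{-1})$, while $\Rm=\OO(R^{-2-q})$ along it. The boundary term in the Chern-Gauss-Bonnet formula therefore tends to zero, and $32\pi^2\chi(M)=\int_M\abs{\Rm}^2$.
\end{proof}

\section{Examples.}

\subsection{Multi-Taub-NUT metrics.}

Given $k$ distinct points $p_a$ of $\R^3$, these hyperk\"ahler metrics are
$$
g=W\,dx^2+W^{-1}\eta^2,\qquad W=1+\frac{L}{4\pi}\sum_{a=1}^k\frac{1}{\abs{x-p_a}},\qquad d\eta=-*dW .
$$
The end has degree $k$. The integrand of (\ref{mass}) is $-\partial_rW+\OO(r^{-3})$, so
$$
m=\frac{kL}{4\pi}=\frac{\ell k}{2}.
$$
The best constant in theorem \ref{degree} thus lies between $2/(3\sqrt5)$ and $1/2$.

When the points $p_a$ merge, the metrics converge to an orbifold with a singular point modelled on $\R^4/\mathbb Z_k$. Small balls around this point have volume asymptotic to $\pi^2s^4/(2k)$. Since $k=4\pi m/L$, theorem \ref{volume} is optimal up to the value of $c$.

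Finally, $\chi(M)=k$, so the function $F$ of theorem \ref{energy} must grow at least linearly.

\subsection{Taub-bolt and its scalar flat relatives.}

Fix $k\geq0$ and $\ell>0$, and put $N=k\ell/4$. On the circle bundle of degree $k$ over the round sphere, choose $\eta$ with $d\eta=2N\,dA_{\Sph^2}$. Consider
$$
g=\frac{dr^2}{f}+(r^2-N^2)\,g_{\Sph^2}+f\eta^2,\qquad f=\frac{(r-r_+)(r+r_+-2\mu)}{r^2-N^2},\qquad r\geq r_+>N .
$$
These are the charged Taub-bolt metrics (compare \cite{AKK}). Their scalar curvature is
$$
\Scal=\frac{2-\big((r^2-N^2)f\big)''}{r^2-N^2}=0 .
$$
The metric closes up smoothly along the sphere $r=r_+$ when $f'(r_+)=2/\ell$, that is, when
$$
\mu=r_+-\frac{r_+^2-N^2}{\ell}.
$$
It is then complete and ALF, with mass $m=2\mu$. This tends to $-\infty$ as $r_+\to\infty$, while $k$ and $\ell$ are fixed. So, in theorem \ref{degree}, the Ricci curvature cannot be replaced by the scalar curvature, even for metrics with a circle symmetry. The circle action fixes a two-sphere here, which is excluded in \cite{KW}.

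For $k=1$ and $r_+=2N$, we get $\mu=5N/4$ and recover Page's Ricci flat Taub-bolt metric \cite{Pag}. It lives on $\mathbb{CP}^2$ minus a point, which is not spin, and its mass is $m=5\ell/8$.

\begin{thebibliography}{BKKS}

\bibitem[AKK]{AKK} A. Alaee, M. Khuri, H. Kunduri, \emph{A comparison theorem for the mass of ALE and ALF toric 4-manifolds}, arXiv:2605.12352.

\bibitem[And]{And} M. T. Anderson, \emph{Convergence and rigidity of manifolds under Ricci curvature bounds}, Invent. Math. 102 (1990).

\bibitem[Bar]{Bar} R. Bartnik, \emph{The mass of an asymptotically flat manifold}, Comm. Pure Appl. Math. 39 (1986).

\bibitem[BKKS]{BKKS} H. Bray, D. Kazaras, M. Khuri, D. Stern, \emph{Harmonic functions and the mass of 3-dimensional asymptotically flat Riemannian manifolds}, J. Geom. Anal. 32 (2022).

\bibitem[Bus]{Bus} P. Buser, \emph{A note on the isoperimetric constant}, Ann. Sci. \'Ecole Norm. Sup. 15 (1982).

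\bibitem[CC1]{CC1} J. Cheeger, T. H. Colding, \emph{Lower bounds on Ricci curvature and the almost rigidity of warped products}, Ann. of Math. 144 (1996).

\bibitem[CC2]{CC2} J. Cheeger, T. H. Colding, \emph{On the structure of spaces with Ricci curvature bounded below. I}, J. Differential Geom. 46 (1997).

\bibitem[CN]{CN} J. Cheeger, A. Naber, \emph{Regularity of Einstein manifolds and the codimension 4 conjecture}, Ann. of Math. 182 (2015).

\bibitem[CY]{CY} S. Y. Cheng, S. T. Yau, \emph{Differential equations on Riemannian manifolds and their geometric applications}, Comm. Pure Appl. Math. 28 (1975).

\bibitem[Dai]{Dai} X. Dai, \emph{A positive mass theorem for spaces with asymptotic SUSY compactification}, Comm. Math. Phys. 244 (2004).

\bibitem[GH]{GH} G. W. Gibbons, S. W. Hawking, \emph{Classification of gravitational instanton symmetries}, Comm. Math. Phys. 66 (1979).

\bibitem[GP]{GP} G. W. Gibbons, M. J. Perry, \emph{Soliton-supermultiplets and Kaluza-Klein theory}, Nuclear Phys. B 248 (1984).

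\bibitem[KW]{KW} M. Khuri, J. Wang, \emph{Mass lower bounds for asymptotically locally flat manifolds}, arXiv:2509.03014.

\bibitem[KO]{KO} D. Kim, T. Ozuch, \emph{Ricci flow on ALF manifolds}, arXiv:2510.21997.

\bibitem[LY]{LY} P. Li, S. T. Yau, \emph{On the parabolic kernel of the Schr\"odinger operator}, Acta Math. 156 (1986).

\bibitem[Min]{Min} V. Minerbe, \emph{A mass for ALF manifolds}, Comm. Math. Phys. 289 (2009).

\bibitem[Oz1]{Oz1} T. Ozuch, \emph{Stability of gravitational instantons with a bounded Killing vector field}, arXiv:2608.31008.

\bibitem[Oz2]{Oz2} T. Ozuch, \emph{Energy and topology of Ricci-flat 4-manifolds}, arXiv:2611.33132.

\bibitem[Pag]{Pag} D. N. Page, \emph{Taub-NUT instanton with an horizon}, Phys. Lett. B 78 (1978).

\bibitem[SY]{SY} R. Schoen, S. T. Yau, \emph{On the proof of the positive mass conjecture in general relativity}, Comm. Math. Phys. 65 (1979).

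\bibitem[Wit]{Wit} E. Witten, \emph{A new proof of the positive energy theorem}, Comm. Math. Phys. 80 (1981).

\end{thebibliography}

\end{document}
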